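\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}

\title{Optimal Pooling in Non-standard Problems\\ and the Price of Divide and Conquer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $N=nm$ observations are split into $m$ subsamples and a cube-root estimator is computed on each. Banerjee, Durot and Sen showed that, in isotonic regression, the average of these estimators beats the full-sample estimator at a fixed model but has a far larger maximal risk. We determine how much of this loss can be recovered. For a monotone regression function or its inverse at a point, the smallest maximal mean squared error among \emph{all} ways of combining the $m$ isotonic fits has exact order $n^{-2/3}m^{-1/2}$, for $m\le n^{2/3-\eta}$. The average achieves only $n^{-2/3}$, and the full-sample estimator achieves $n^{-2/3}m^{-2/3}$. So no pooling rule avoids a polynomial loss, but the best one removes three quarters of its exponent. The optimal rule recovers the drift of a Brownian motion from the distribution of its maximizer. The same rule applies to a class of scalar cube-root estimators that includes those of Chernoff and Manski. We also characterize, in an arbitrary model, the problems in which averaging is super-efficient.
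\end{abstract}

\section{Introduction}

Let $N=nm$ independent observations from a law $P$ be split into $m$ subsamples of size $n$, and let $\hat\theta_1,\dots,\hat\theta_m$ be the estimates of a parameter $\theta=\theta(P)$ that the subsamples produce. The divide and conquer method reports a function of these estimates, usually their mean $\bar\theta$. Our interest is in non-standard problems, where
\[
r_n(\hat\theta_1-\theta)\stackrel{d}{\to}G,\qquad r_n=o(\sqrt n).
\]
The main examples have $r_n=n^{1/3}$ \cite{KP}, and the most studied is isotonic regression. There one observes pairs $(X,Y)$ with
\begin{equation}\label{model}
Y=\mu(X)+\varepsilon,\qquad X\in[0,1],\qquad \E(\varepsilon\mid X)=0,
\end{equation}
where $\mu$ is nonincreasing. One fits $\mu$ by least squares under this constraint and estimates $\mu(t_0)$ or $\mu^{-1}(a)$ by plugging in the fit.

Banerjee, Durot and Sen \cite{BDS} found two opposite effects of averaging in this model. At a fixed smooth $\mu$, the mean squared error of $\bar\theta$ is smaller than that of the full-sample estimator by a factor of order $m^{1/3}$. Over a class of functions with slopes bounded above and below, its maximal mean squared error for $\mu^{-1}(a)$ is larger by a factor of order $m^{2/3}$. In the worst case, the average does no better than a single subsample. They called this a super-efficiency phenomenon and asked which non-standard problems exhibit it.

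The pointwise side is now well understood. Shi, Lu and Song \cite{SLS} extended the gain to general cube-root $M$-estimators. Dai, Song, Barber and Raskutti \cite{Dai} found the order of the isotonic bias up to logarithms, and Han and Kato \cite{HK} proved Berry--Esseen bounds. On the uniform side, Banerjee and Durot \cite{BD} avoided the loss by changing what the subsamples report: they pool local averages and isotonize only at the end. This leaves open whether the loss is the fault of the average or is already incurred when each subsample is reduced to its fit. If the former, a better pooling rule would repair the method. If the latter, nothing could.

We show that both contribute, and we find the share of each. Over the class of functions used in \cite{BDS}, for $\theta=\mu^{-1}(a)$ or $\theta=\mu(t_0)$, and for $m\le n^{2/3-\eta}$ with any fixed $\eta>0$,
\begin{equation}\label{main}
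\inf_{\text{pooling rules }T}\ \sup_{\mu}\ \E_\mu(T-\theta)^2\ \asymp\ n^{-2/3}m^{-1/2}=N^{-2/3}\,m^{1/6}.
\end{equation}
There are no logarithmic factors. In more detail, our contributions are as follows.

\begin{enumerate}
\item We answer the question of \cite{BDS} on averaging (Theorem \ref{thm:avg}). In any model, and for any rate $n^{\alpha}$ with $\alpha<1/2$, averaging is super-efficient for every asymptotically centered estimator with that rate if and only if the rate is minimax. The proof is short. It is a bias--variance trade-off in the spirit of \cite{LB,DSH}.

\item We prove that no pooling rule beats \eqref{main}, even if it sees every design point and every fitted value in every subsample (Theorem \ref{thm:lower}). The reason is that a least squares fit carries information on the fine structure of $\mu$ only near its jumps.

\item We construct a rule that attains \eqref{main} (Theorems \ref{thm:rule} and \ref{thm:upper}). For $\mu^{-1}(a)$ it uses only the $m$ numbers $\hat\theta_j$, and it does not need the design density or the error distribution. It treats the rescaled $\hat\theta_j$ as maximizers of a Brownian motion with an unknown concave drift, estimates the drift, and reports the maximizer of the estimate. The main step is a sharp stability bound for this nonlinear inverse problem. The rule works for a class of scalar cube-root estimators (Theorem \ref{thm:threshold}), and it can be combined with the average so as to keep the pointwise gain (Corollary \ref{cor:clamp}).
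\end{enumerate}

Three lines of earlier work are close to ours. Recovering a drift from the law of a maximizer is a continuous analogue of the inversion of choice probabilities in econometrics \cite{HM}. The formulas for that law go back to Groeneboom \cite{Gr} for parabolic drift; see \cite{Ou} for more general concave drifts. Finally, if each machine may send $b$ bits about a function of smoothness one, the integrated risk has a regime of order $(nmb)^{-1/2}$ \cite{ZL}. This agrees with \eqref{main} when $b=n^{1/3}$, the number of jumps of an isotonic fit. That result does not imply either half of \eqref{main}, since our messages are prescribed and real-valued and our loss is pointwise.

Section \ref{sec:avg} treats averaging in general. Section \ref{sec:rule} introduces the new rule, and Section \ref{sec:iso} establishes \eqref{main}. Section \ref{sec:concl} lists what remains open. The main proofs are in Section \ref{sec:proofs}, and three technical lemmas are proved in the Appendix. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $d_H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.

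\section{Averaging in a general non-standard problem}\label{sec:avg}

Let $\mathcal P$ be any set of laws, $\theta:\mathcal P\to\R^k$ a parameter, and $P_0\in\mathcal P$. Let $r_n\to\infty$ satisfy $r_{nm}/r_n\to m^\alpha$ for each integer $m$, where $\alpha>0$. Estimators may be randomized. Write
\[
R(T)=\sup_{P\in\mathcal P}\E_P|T-\theta(P)|^2,
\]
and let $R_n^*$ be the infimum of $R(T)$ over estimators based on $n$ observations.

Call $(T_n)$ an \emph{$r_n$-estimator} if $R(T_n)=O(r_n^{-2})$ and if, under $P_0$, the sequence $r_n(T_n-\theta(P_0))$ converges in law and in second moment to some $G$ with $\E|G|^2>0$. Call it \emph{centered} if $\E G=0$. Let $\bar T_{n,m}$ be the mean of $m$ independent copies of $T_n$. Then
\[
\lim_{n\to\infty}\frac{\E_{P_0}|\bar T_{n,m}-\theta(P_0)|^2}{\E_{P_0}|T_{nm}-\theta(P_0)|^2}
=m^{2\alpha}\,\frac{|\E G|^2+m^{-1}\E|G-\E G|^2}{\E|G|^2}.
\]
So the pointwise gain grows without bound exactly when the estimator is centered and $\alpha<1/2$. The next theorem, proved in Section \ref{pf:avg}, says when this gain must be paid for.

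\begin{theorem}\label{thm:avg}
Let $\alpha<1/2$, and suppose that a centered $r_n$-estimator exists. The following are equivalent.
\begin{enumerate}
\item[(a)] The rate is minimax: $\liminf_n r_n^2R_n^*>0$.
\item[(b)] Every $r_n$-estimator satisfies $\liminf_n\inf_{m\ge1}r_n^2R(\bar T_{n,m})>0$.
\item[(c)] Every centered $r_n$-estimator satisfies $\lim_{m\to\infty}\liminf_n r_{nm}^2R(\bar T_{n,m})=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Le Cam's two-point bound, (a) holds if for all large $n$ there are $P,P'\in\mathcal P$ with $|\theta(P)-\theta(P')|\ge c/r_n$ and $d_H^2(P,P')\le C/n$. In the problems of \cite{KP}, the limit $G$ is symmetric whenever the limiting Gaussian field has stationary increments. Subject to the moment conditions above, such an estimator is super-efficient under averaging, in any dimension, over every class on which $n^{1/3}$ is the minimax rate.
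\end{remark}

\section{Pooling by recovering the drift}\label{sec:rule}

By Theorem \ref{thm:avg}, a better maximal risk requires something other than the mean. We describe the rule in the Brownian limit and then apply it to actual estimators.

\subsection{The rule}

Fix $0<c_1<c_2$. Let $\cC=\cC(c_1,c_2)$ be the convex set of functions $\Lambda:\R\to\R$ with a Lipschitz derivative and $-c_2\le\Lambda''\le-c_1$ almost everywhere. Let $\vartheta_\Lambda$ be the maximizer of $\Lambda$. With $W$ a two-sided standard Brownian motion, let $P_\Lambda$ and $F_\Lambda$ be the law and the distribution function of the maximizer of $W+\Lambda$. If $\Lambda$ is a parabola, $P_\Lambda$ is a Chernoff law centered at $\vartheta_\Lambda$. In general its mean is not $\vartheta_\Lambda$, and this is why averaging fails.

A bump of width $h$ and height $h^2$ added to $\Lambda$ keeps the curvature bounded and can move $\vartheta_\Lambda$ by about $h$. It will turn out to move mass of order $h^{5/2}$ within an interval of length $h$. In $m$ draws this is visible when $h^{5/2}$ exceeds $(h/m)^{1/2}$. We therefore set
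\[
h=m^{-1/4}.
\]

For laws on $\R$, let
\[
\dd(P,Q)=\sup_I\big|\sqrt{P(I)}-\sqrt{Q(I)}\big|,
\]
the supremum being over all intervals. This is a metric, and $\dd\le d_H$. Given real numbers $\xi_1,\dots,\xi_m$ with empirical law $\mathbb Q_m$, put $e_\Lambda(t)=\mathbb Q_m(-\infty,t]-F_\Lambda(t)$ and
\begin{equation}\label{D}
D(\Lambda)=\frac{\sqrt m}{\log(2m)}\,\dd(\mathbb Q_m,P_\Lambda)
+\sup_{t\in\R}\frac{|e_\Lambda(t)-e_\Lambda(\vartheta_\Lambda)|}{h^{5/2}(1+|t-\vartheta_\Lambda|/h)^{3/4}} .
\end{equation}
The first term measures the global fit and the second the fit near the maximizer. Among the $\Lambda\in\cC$ with $\min_j\xi_j\le\vartheta_\Lambda\le\max_j\xi_j$, choose $\check\Lambda$ so that $D(\check\Lambda)$ is within $1$ of the infimum. Since $D$ is jointly Borel, the choice can be made universally measurable. The pooled value is
\[
\check\vartheta(\xi_1,\dots,\xi_m)=\vartheta_{\check\Lambda}.
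\]

\begin{theorem}\label{thm:rule}
Let $q\ge1$, and let $\xi_1,\dots,\xi_m$ be i.i.d.\ with law $Q$. Suppose that, for some $\Lambda_0\in\cC$,
\[
\dd(Q,P_{\Lambda_0})\le m^{-1/2}\qquad\text{and}\qquad\E|\xi_1-\vartheta_{\Lambda_0}|^{2q}\le M .
\]
Then $\E|\check\vartheta-\vartheta_{\Lambda_0}|^q\le Cm^{-q/4}$, where $C$ depends only on $c_1,c_2,q$ and $M$.
\end{theorem}

The proof is in Section \ref{pf:rule}.

\begin{remark}
The bounds $c_1,c_2$ are not needed for a rate in probability. Minimize instead $D(\Lambda)+\inf\{c>1:\Lambda\in\cC(1/c,c)\}$ over the union of these classes. On the event $D(\Lambda_0)\le K$, the near-minimizer lies in a class determined by $K,c_1,c_2$. The proof of Theorem \ref{thm:rule} then gives $\check\vartheta-\vartheta_{\Lambda_0}=O_P(m^{-1/4})$, uniformly.
\end{remark}

\subsection{Threshold-type estimators}

Let $(X_i,V_i)$, $i\le n$, be i.i.d., and put $S(t)=\sum_iV_i\one\{X_i\le t\}$. Consider an estimator $\hat\theta$ that satisfies the following conditions on an interval $\mathcal N=[\theta-\epsilon_0,\theta+\epsilon_0]$.
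\begin{description}
\item[(T1)] Whenever $\hat\theta\in\mathcal N$, it maximizes $\max\{S(t),S(t-)\}$ over $\mathcal N$.
\item[(T2)] On $\mathcal N$, the variable $X$ has a density $f$. The functions $f$ and $s^2(x)=\E(V^2\mid X=x)$ are Lipschitz and bounded away from zero, and each conditional moment of $V$ is bounded.
\item[(T3)] The function $\lambda(x)=\E(V\mid X=x)$ vanishes at $\theta$, and its difference quotients on $\mathcal N$ lie in $[-A_2,-A_1]$, where $A_1>0$.
\item[(T4)] Each moment of $n^{1/3}|\hat\theta-\theta|$ is bounded in $n$.
\end{description}

Several classical estimators have the form (T1). The inverse isotonic estimator has $V=Y-a$. Manski's maximum score estimator for a binary response $Y$ with index $U_1+\theta U_2$ has $X=-U_1/U_2$ and $V=(2Y-1)\operatorname{sign}U_2$. Chernoff's estimator of the modal interval of length two, based on copies of $U$, has $(X,V)=(U-1,1)$ if $U>\theta$ and $(X,V)=(U+1,-1)$ otherwise.

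Choose $c_1,c_2$ so that $c_1\le A_1\sqrt{f(\theta)}/s(\theta)$ and $c_2\ge A_2\sqrt{f(\theta)}/s(\theta)$ throughout the class of models considered. Given $m$ independent copies of $\hat\theta$, define
\begin{equation}\label{pooled}
\check\theta=n^{-1/3}\,\check\vartheta\big(n^{1/3}\hat\theta_1,\dots,n^{1/3}\hat\theta_m\big).
\end{equation}
The noise level need not be estimated, because multiplying a criterion by a positive constant does not move its maximizer.

\begin{theorem}\label{thm:threshold}
Assume (T1)--(T4), and let $\eta>0$ and $q\ge1$. There are $C$ and $n_0$ such that
\[
\E|\check\theta-\theta|^q\le C\,(n^{-1/3}m^{-1/4})^q\qquad\text{for all }n\ge n_0\text{ and }1\le m\le n^{2/3-\eta}.
\]
They depend only on $\eta,q,c_1,c_2$ and the constants in (T1)--(T4).
\end{theorem}

The proof is in Section \ref{pf:threshold}.

\section{Isotonic regression: the best possible pooling}\label{sec:iso}

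Return to \eqref{model}. Let $\hat\mu_j$ be the left-continuous, piecewise constant least squares fit on subsample $j$. Let $\hat\mu_j^{-1}(a)$ be the largest $t$ with $\hat\mu_j(t)\ge a$, or $0$ if there is none. A \emph{pooling rule} is any measurable, possibly randomized, function of the design points and the fitted values of all the subsamples.

\subsection{A lower bound for every rule}

We use the setting of \cite[Section 6]{BDS}. The design is uniform and $\varepsilon\sim N(0,v^2)$ is independent of $X$. Fix $\mu_0\in C^1[0,1]$ with $0<A_1<-\mu_0'<A_2$, a point $t_0\in(0,1)$, and $a=\mu_0(t_0)$. The class $\mathcal M_0$ consists of the $C^1$ functions that obey the same bounds on the derivative and agree with $\mu_0$ outside a fixed small neighborhood of $t_0$.

\begin{theorem}\label{thm:lower}
There are $c>0$ and $n_0$ such that, for $n\ge n_0$ and $1\le m\le n^{4/3}$, every pooling rule $T$ satisfies
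\[
\sup_{\mu\in\mathcal M_0}\E_\mu\big(T-\mu^{-1}(a)\big)^2\ge c\,n^{-2/3}m^{-1/2}.
\]
The same holds with $\mu(t_0)$ in place of $\mu^{-1}(a)$.
\end{theorem}

The proof is in Section \ref{pf:lower}. In particular, a method that retains the rate $N^{-1/3}$ uniformly as $m\to\infty$ must transmit something besides the fits, as the method of \cite{BD} does.

\subsection{Attaining the bound}

For the upper bound we allow a much larger class. Write $f$ for the density of $X$ and $v^2(x)=\E(\varepsilon^2\mid X=x)$. Given positive constants $A_1,\dots,A_8$, let $\mathcal Q$ be the set of laws of $(X,Y)$ such that
\[
A_1<-\mu'<A_2,\qquad A_3<f<A_4,\qquad|\mu|\le A_5,\qquad v^2(x)\ge A_6\min(x,1-x),
\]
the functions $f$ and $v^2$ are $A_7$-Lipschitz, and $\E(e^{u\varepsilon}\mid X)\le e^{A_8u^2}$ for all real $u$. For suitable constants, $\mathcal Q$ contains the Gaussian models above. It also covers current status data, with $-Y$ the status indicator.

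Let $\check\theta(b)$ be the rule \eqref{pooled} applied to $\hat\mu_1^{-1}(b),\dots,\hat\mu_m^{-1}(b)$. With
\[
w=n^{-1/3}m^{-1/4},
\]
define
\[
\check\mu(t_0)=w\sum_{k\ge1}\one\{\check\theta(kw)\ge t_0\}-w\sum_{k\le0}\one\{\check\theta(kw)<t_0\}.
\]
Both sums are finite, since $\check\theta(b)$ lies between the smallest and the largest of the $\hat\mu_j^{-1}(b)$.

\begin{theorem}\label{thm:upper}
Fix $\eta,\epsilon_0>0$ and $t_0\in(0,1)$. There are $c_1,c_2,C,n_0$ such that, for $n\ge n_0$, $1\le m\le n^{2/3-\eta}$ and every law in $\mathcal Q$,
\[
\E\big(\check\theta(a)-\mu^{-1}(a)\big)^2\le C\,n^{-2/3}m^{-1/2}\qquad\text{whenever }\mu^{-1}(a)\in[\epsilon_0,1-\epsilon_0],
\]
and $\E(\check\mu(t_0)-\mu(t_0))^2\le C\,n^{-2/3}m^{-1/2}$.
\end{theorem}

The proof is in Section \ref{pf:upper}. Theorems \ref{thm:lower} and \ref{thm:upper} together give \eqref{main}. They also show that, for estimating $\mu^{-1}(a)$, the entire fitted curves allow no better rate than the $m$ numbers $\hat\mu_j^{-1}(a)$.

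\subsection{Keeping the pointwise gain}

Let $\theta=\mu^{-1}(a)$, and let $\bar\theta$ be the mean of the $\hat\mu_j^{-1}(a)$. Let $K_n\ge1$ tend to infinity, arbitrarily slowly. Define $\theta^\circ$ as the point of $[\check\theta(a)-K_nw,\check\theta(a)+K_nw]$ nearest to $\bar\theta$.

\begin{corollary}\label{cor:clamp}
In the setting of Theorem \ref{thm:upper}, $\E(\theta^\circ-\theta)^2\le CK_n^2\,n^{-2/3}m^{-1/2}$ uniformly. At any fixed law in $\mathcal Q$ for which $\bar\theta-\theta=O_P(n^{-1/3}m^{-1/2})$, we have $\P(\theta^\circ=\bar\theta)\to1$.
\end{corollary}

\begin{proof}
The first claim follows from $|\theta^\circ-\check\theta(a)|\le K_nw$. For the second, $\bar\theta-\check\theta(a)=O_P(w)$.
\end{proof}

For example, take $m=n^{1/3}$. Under additional smoothness, \cite[Section 5.1]{BDS} shows that $\bar\theta$ is asymptotically normal at rate $N^{-3/8}$, and $\theta^\circ$ inherits this limit. The worst-case root mean squared error is of order $N^{-1/4}$ for $\bar\theta$ and at most of order $K_nN^{-5/16}$ for $\theta^\circ$. No pooling rule does better than $N^{-5/16}$, while the full-sample estimator achieves $N^{-1/3}$.

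\section{Conclusion}\label{sec:concl}

In isotonic regression, the factor $m^{2/3}$ by which averaging inflates the maximal risk splits into two parts. A factor $m^{1/2}$ is due to the average and can be removed. A factor $m^{1/6}$ is lost when the subsamples are fitted and cannot be recovered.

Several questions remain. Our two bounds match only for $m\le n^{2/3-\eta}$, where the Brownian approximation is accurate enough. The rule $\check\vartheta$ is a minimum distance estimator, and we have not studied how to compute it efficiently. For cube-root estimators of a $d$-dimensional parameter, the heuristic of Section \ref{sec:rule} suggests that pooling can reduce the error by at most a factor $m^{-1/(d+3)}$; we have not proved this. Finally, Lemma \ref{lem:proj} below holds for least squares under any convex constraint, and it may lead to similar lower bounds for other shape restrictions.

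\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:avg}}\label{pf:avg}

Assume (a), and let $B_n=\sup_P|\E_PT_n-\theta(P)|$. For every integer $k$, the mean $\bar T_{n,k}$ is an estimator based on $nk$ observations. Hence $R^*_{nk}\le B_n^2+Cr_n^{-2}/k$, and
\[
\liminf_n r_n^2B_n^2\ge ck^{-2\alpha}-C/k .
\]
The right side is positive for large $k$, because $2\alpha<1$. As $R(\bar T_{n,m})\ge B_n^2$ for all $m$, (b) follows. Since $r_{nm}^2/r_n^2\to m^{2\alpha}$, (b) implies (c).

Suppose that (a) fails. Along a subsequence there are estimators $T_n^*$ with $R(T_n^*)=o(r_n^{-2})$. Take a centered $r_n$-estimator with limit $G$. Along this subsequence, replace it by $T_n^*+G'/r_n$, where $G'$ is a copy of $G$ independent of the data. The result is again a centered $r_n$-estimator, and it satisfies $\liminf_nr_{nm}^2R(\bar T_{n,m})\le m^{2\alpha-1}\E|G|^2$. So (c) fails. \qed

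\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}

We begin with a bound on the information that a least squares fit retains.

\begin{lemma}\label{lem:proj}
Let $Y=\mu+\varepsilon$ with $\varepsilon\sim N(0,I_n)$, and let $\hat\mu$ be the projection of $Y$ on a closed convex set $\mathcal K$. Let $\mathcal V$ be a linear subspace, $\delta\in\mathcal V$, and $L=\exp(\langle\delta,\varepsilon\rangle-|\delta|^2/2)$. Let $E$ be the event that $\hat\mu$ is not orthogonal to $\mathcal V$. The squared Hellinger distance between the laws of $\hat\mu$ under the means $\mu$ and $\mu+\delta$ is at most
\[
2\,\E\big[(L-1)^2\one_E\big]+2\,\P(E)\,\E(L-1)^2 .
\]
\end{lemma}

\begin{proof}
Let $O$ be the projection of $Y$ on $\mathcal V^\perp$. It is independent of $L$ and has the same law under both means. On $E^c$, the fit is the projection of $O$ on $\mathcal K\cap\mathcal V^\perp$. So $\hat\mu$ is a function of the statistic that reports $Y$ on $E$, and reports only $O$ and the failure of $E$ otherwise. With $q_0=\P(E\mid O)$ and $q_1=\E(L\one_E\mid O)$, the squared Hellinger distance for this statistic is
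\[
\E\big[(\sqrt L-1)^2\one_E\big]+\E\big(\sqrt{1-q_1}-\sqrt{1-q_0}\big)^2 .
\]
We have $(\sqrt L-1)^2\le(L-1)^2$. If $q_0\le1/2$, the square in the second term is at most $(q_1-q_0)^2/(1-q_0)$, which is at most $\E[(L-1)^2\one_E\mid O]$ by the Cauchy--Schwarz inequality. If $q_0>1/2$, it is at most $\E(\sqrt L-1)^2\le2q_0\E(L-1)^2$.
\end{proof}

The next lemma is a ballot estimate. It is proved in the Appendix.

\begin{lemma}\label{lem:ballot}
Let $S_l$ be a standard Gaussian random walk. For $x\ge0$ put $\Pi(x,\beta)=\P(S_l\le x+l\beta\text{ for all }l\le k)$. Then
\[
\Pi(x,\beta)\le C(1+x)(k^{-1/2}+\beta)\quad(\beta\ge0),\qquad
\Pi(x,\beta)\le C(1+x)k^{-1/2}e^{|\beta|x-k\beta^2/2}\quad(\beta<0).
\]
\end{lemma}

By rescaling, take $v=1$. Let $B$ be a $C^1$ function supported in $[-1,1]$, with $B(0)=1$ and $\int B=0$. With $w=n^{-1/3}m^{-1/4}$, put
\[
\mu_1(x)=\mu_0(x)+\kappa wB\big((x-t_0)/w\big).
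\]
For small fixed $\kappa$ and large $n$, we have $\mu_1\in\mathcal M_0$. Moreover $\mu_1(t_0)-\mu_0(t_0)=\kappa w$ and $\mu_1^{-1}(a)-\mu_0^{-1}(a)\ge\kappa w/A_2$. We will show that the laws under $\mu_0$ and $\mu_1$ of the design and fit of one subsample satisfy
\begin{equation}\label{hell}
d_H^2\le(C\kappa^2+o(1))/m .
\end{equation}
For small $\kappa$, the $m$-fold products are then within $1/2$ in total variation, and the theorem follows from Le Cam's two-point bound.

For the complete subsample, $d_H^2\le C\kappa^2nw^3=C\kappa^2m^{-3/4}$. So we may assume that $m$ exceeds a large absolute constant.

\emph{Reduction to a jump probability.} Let $J=[t_0-w,t_0+w]$, and let $\nu$ be the number of design points in $J$. Put $k=\lceil n^{2/3}\rceil$ and $\zeta=k^{-1/2}$. Note that $nw\ge n^{1/3}$. Hence, except with probability $Ce^{-cn^{1/3}}=o(1/m)$, we have $1\le\nu\le4nw$, and there are at least $k$ design points on each side of $J$ within distance $3n^{-1/3}$ of $t_0$. Condition on such a design. Since $m$ is large, $\nu\zeta^2\le4m^{-1/4}\le1/128$.

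Let $\mathcal V$ be the space of vectors that sum to zero and vanish at the design points outside $J$. Write the vector of values of $\mu_1-\mu_0$ as $\delta+\delta'$, with $\delta\in\mathcal V$ and $\delta'$ constant on $J$. A shift by $\delta'$ costs at most $|\delta'|^2/4$ in $d_H^2$. Given $\nu$, the design points in $J$ are independent and uniform, and $\int B=0$. So the mean of $|\delta'|^2$ over designs is at most $C\kappa^2w^2$, which is at most $C\kappa^2/m$ because $m\le n^{4/3}$.

For the shift by $\delta$ we use Lemma \ref{lem:proj}. Here $E$ is the event that the fit is not constant on the design points of $J$, and $L$ depends only on the errors $\varepsilon_J$ at those points. We have $\|(L-1)^2\|_2\le C|\delta|^2\le C\kappa^2m^{-3/4}$. By the Cauchy--Schwarz inequality, \eqref{hell} will follow from
\begin{equation}\label{jump}
\|\P(E\mid\varepsilon_J)\|_2\le C\nu/k\le Cm^{-1/4}.
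\end{equation}

\emph{The jump probability.} Index the observations in the order of the design. On $E$ there are an index $i$ in $J$ and a level $b$ such that the partial sums of $Y_l-b$ are maximal at $i$. Let $j=\lfloor(b-a)/\zeta\rfloor$. At the points of $J$ and the $k$ points on each side of it, $|\mu_0(X_l)-b+j\zeta|\le j_0\zeta$ for a constant $j_0$.

Let $\omega$ be the largest absolute sum of consecutive errors in $J$, and put $x_j=\omega+\nu(|j|+j_0)\zeta$. Let $S_l^+$ be the sum of the first $l$ errors to the right of $J$, and $S_l^-$ minus the sum of the first $l$ errors to its left. Maximality at $i$ gives
\[
S_l^\pm\le x_j+l(j_0\pm j)\zeta,\qquad l\le k .
\]
The two walks and $\varepsilon_J$ are independent, so
\[
\P(E\mid\varepsilon_J)\le\sum_{j\in\mathbb Z}\Pi\big(x_j,(j_0+j)\zeta\big)\,\Pi\big(x_j,(j_0-j)\zeta\big).
\]
We have $1+x_j\le C(1+|j|)(\omega+\sqrt\nu)$. For $|j|>j_0$, one of the two slopes is negative, and the exponent in Lemma \ref{lem:ballot} is at most
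\[
|j|\zeta\omega+2j^2\nu\zeta^2-\tfrac12(|j|-j_0)^2\le C-\tfrac14j^2+4\zeta^2\omega^2 .
\]
Summing over $j$ gives
\[
\P(E\mid\varepsilon_J)\le C\zeta^2(\omega^2+\nu)e^{4\zeta^2\omega^2}.
\]
By L\'evy's inequality, $\P(\omega>y\sqrt\nu)\le4e^{-y^2/8}$. As $\nu\zeta^2\le1/128$, \eqref{jump} follows. \qed

\subsection{Proof of Theorem \ref{thm:rule}}\label{pf:rule}

\subsubsection{Preliminaries: the law of the maximizer}

For $\Lambda\in\cC$, put $Z=W+\Lambda$ and
\[
M_+(r)=\sup_{t\ge r}Z(t)-Z(r),\qquad M_-(r)=\sup_{t\le r}Z(t)-Z(r).
\]
For $s\le t$, let
\[
H(s,t)=\frac12\int_{s\wedge0}^{t\vee0}\Lambda'(u)^2\,du,\qquad H(t)=H(t,t).
\]
Since $\Lambda''\le-c_1$, we have $\int_s^t\Lambda'^2\ge c(t-s)^3$. In particular $H(t)\ge c|t|^3$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:law}
Let $\Lambda\in\cC$ with $|\vartheta_\Lambda|\le B$. The law $P_\Lambda$ has a density $p=p_\Lambda$, and there is a positive symmetric kernel $\rho=\rho_\Lambda$, such that the following hold with constants depending only on $c_1,c_2,B$.
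\begin{enumerate}
\item[(i)] $\log p(t)=-H(t)+O(1+t^2)$, and for $s<t$,
\[
\log\{(t-s)^{3/2}\rho(s,t)\}=-H(s,t)+O(1+s^2+t^2).
\]
\item[(ii)] On $[-2,2]$, the density $p$ is Lipschitz and
\[
\rho(s,t)=(2\pi)^{-1/2}p(t)\,|s-t|^{-3/2}+O(|s-t|^{-1/2}).
\]
\item[(iii)] If $\tilde\Lambda=\Lambda+g$ is another such function and $\bar\rho=\int_0^1\rho_{\Lambda+ug}\,du$, then
\[
F_{\tilde\Lambda}(r)-F_\Lambda(r)=-\iint_{s<r<t}\{g(t)-g(s)\}\,\bar\rho(s,t)\,ds\,dt .
\]
\item[(iv)] The densities of $M_+(r)$ and $M_-(r)$ at $x$ are at most $e^{-H(r\wedge0)}$ and $e^{-H(r\vee0)}$, respectively, times $\exp\{C(1+r^2)+C(1+|r|)x\}$.
\end{enumerate}
\end{lemma}

Parts (ii) and (iii) say that, to leading order, a perturbation of the drift changes the density by a derivative of order one half.

\subsubsection{Stability of the inversion}

\begin{proposition}\label{prop:stab}
There are $h_0$ and $C$, depending only on $c_1,c_2$, with the following property. Let $0<h\le h_0$ and $\Lambda,\tilde\Lambda\in\cC$, with $\vartheta_\Lambda=0$. Put $\Phi=F_{\tilde\Lambda}-F_\Lambda$. If
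\[
\dd(P_\Lambda,P_{\tilde\Lambda})\le h^{39/20}\qquad\text{and}\qquad|\Phi(t)-\Phi(0)|\le A\,h^{5/2}(1+|t|/h)^{3/4}\quad\text{for all }t,
\]
then $|\vartheta_{\tilde\Lambda}|\le C(1+A)h$.
\end{proposition}

\begin{proof}
Write $\epsilon=h^{39/20}$. By Lemma \ref{lem:law}(i) and translation, each law of the family gives mass at least $0.9$ to a fixed neighborhood of the maximizer of its drift. So $|\vartheta_{\tilde\Lambda}|\le B$ for a constant $B$.

Let $g=\tilde\Lambda-\Lambda$. After adding a constant, $\int_{-1}^1g=0$. We have $|g''|\le c_2$, $|g'(t)|\le C(1+|t|)$ and $|g(t)|\le C(1+t^2)$. All the drifts $\Lambda+ug$, $0\le u\le1$, lie in $\cC$ and have their maximizers in $[-B,B]$. Since $c_1|\vartheta_{\tilde\Lambda}|\le|\tilde\Lambda'(0)|=|g'(0)|$, it suffices to bound $g'(0)$.

By Lemma \ref{lem:law}(iii) and Fubini's theorem,
\begin{align}
\cE:=\int g\,d\Phi&=\iint_{s<t}\{g(t)-g(s)\}^2\bar\rho(s,t)\,ds\,dt,\label{energy}\\
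\Phi'(t)&=\int\{g(t)-g(s)\}\bar\rho(s,t)\,ds\qquad\text{for almost every }t.\label{pde}
\end{align}
Let $T=C_0\{\log(1/h)\}^{1/3}$. By Lemma \ref{lem:law}(i), if $C_0$ is large then the region beyond $\pm T$ contributes $O(h^4)$ to $\int g\,d\Phi$, and to the integral in \eqref{pde} when $|t|\le1$. We write $x\lessapprox y$ for $x\le e^{CT^2}y$. Note that $e^{CT^2}=h^{-o(1)}$. Let $\|\cdot\|_{(\sigma)}$ denote the $L^2$ Sobolev norm of order $\sigma$ on $\R$.

\emph{Step 1: an energy bound.} For integers $|k|\le T+1$, let $J_k=[k-1,k+1]$ and $\pi_k=e^{-H(k)}$, with $H$ computed from $\Lambda$. Let $\chi_k=\chi_0(\cdot-k)$ be a smooth partition of unity, with $\chi_k$ supported in the interior of $J_k$.

For $u\le1/T$, replacing $\Lambda$ by $\Lambda+ug$ changes $H$ by $O(T^2)$ on the range considered. Lemma \ref{lem:law}(i) therefore gives
\[
\pi_k|s-t|^{-3/2}\lessapprox\bar\rho(s,t)\qquad\text{for }t\in J_k,\ s\in J_k\cup J_0 .
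\]
In \eqref{energy}, the pairs with $s\in J_k$ control the Gagliardo seminorm of order $1/4$ of $g$ on $J_k$. The pairs with $s\in J_0$ control its $L^2$ norm on $J_k$, since $g(t)^2\le\frac12\int_{J_0}\{g(t)-g(s)\}^2ds$. Hence
\begin{equation}\label{coerc}
\pi_k\|\chi_kg\|_{(1/4)}^2\lessapprox\cE .
\end{equation}

We now bound $\cE$ from above. By Lemma \ref{lem:law}(i), on $J_k$ we have $p_\Lambda\lessapprox\pi_k$ and
\[
p_{\tilde\Lambda}\lessapprox P_{\tilde\Lambda}(J_k)\le\big(\sqrt{P_\Lambda(J_k)}+\epsilon\big)^2\lessapprox\pi_k+\epsilon^2 .
\]
If $\pi_k\le\epsilon^2$, it follows that $|\int\chi_kg\,d\Phi|\lessapprox\epsilon^2$. If $\pi_k>\epsilon^2$, then for every interval $I\subset J_k$,
\[
|P_{\tilde\Lambda}(I)-P_\Lambda(I)|\le\epsilon\big(\sqrt{P_{\tilde\Lambda}(I)}+\sqrt{P_\Lambda(I)}\big)\lessapprox\epsilon\sqrt{\pi_k|I|}.
\]
So $\Phi$ is H\"older of order $1/2$ on $J_k$, with constant $\lessapprox\epsilon\sqrt{\pi_k}$. Such a function lies locally in the Sobolev space of order $39/80$, as $39/80<1/2$. Integration by parts, duality and interpolation give
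\[
\Big|\int\chi_kg\,d\Phi\Big|\lessapprox\epsilon\sqrt{\pi_k}\,\|\chi_kg\|_{(41/80)}
\le\epsilon\sqrt{\pi_k}\,\|\chi_kg\|_{(1/4)}^{17/20}\,\|\chi_kg\|_{(2)}^{3/20}\lessapprox\epsilon\,\cE^{17/40}.
\]
The last step uses \eqref{coerc}, $\pi_k\le1$ and $\|\chi_kg\|_{(2)}\le CT^2$. Summing over $k$ gives $\cE\lessapprox\epsilon^2+\epsilon\cE^{17/40}$. Therefore
\begin{equation}\label{Ebound}
\cE\lessapprox\epsilon^{40/23}=h^{78/23}.
\end{equation}

\emph{Step 2: uniform bounds.} We claim that
\begin{equation}\label{sup}
\sup_{|t|\le3}|g(t)|\le Ch^{3/2},\qquad\sup_{|t|\le1}\int_{|s|>2}|g(s)|\,\bar\rho(s,t)\,ds\le Ch^{3/2}.
\end{equation}
Let $\phi$ be a smooth even probability density supported in $[-1,1]$. Put $\phi_b=b^{-1}\phi(\cdot/b)$ with $b=h^{3/4}$. Then $|g-g*\phi_b|\le c_2b^2$ and $\|\phi_b\|_{(-1/4)}\le Cb^{-1/4}$. By \eqref{coerc} for $|k|\le4$ and \eqref{Ebound},
\[
|g*\phi_b|\lessapprox b^{-1/4}\cE^{1/2}\lessapprox h^{39/23-3/16}\qquad\text{on }[-3,3].
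\]
Since $39/23-3/16>3/2$, the first claim follows.

For the second, let $t,t'\in J_0$ and $2<|s|\le T$. Lemma \ref{lem:law}(i), applied for each $u$, gives $\bar\rho(s,t)\lessapprox\bar\rho(s,t')$. Also $|g(s)|\le\frac12\int_{J_0}|g(s)-g(t')|\,dt'$. By the Cauchy--Schwarz inequality and \eqref{energy}, the integral over $2<|s|\le T$ is $\lessapprox\cE^{1/2}\lessapprox h^{39/23}$. This proves \eqref{sup}.

\emph{Step 3: local inversion.} Define
\[
\cA y(t)=(2\pi)^{-1/2}\int\{y(t)-y(s)\}\,|t-s|^{-3/2}\,ds .
\]
This is the Fourier multiplier with symbol $2|\omega|^{1/2}$. Let $g_0$ be $g$ times a smooth cutoff that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. Let $\bar p=\int_0^1p_{\Lambda+ug}\,du$, which is Lipschitz and bounded away from zero on $[-1,1]$. By \eqref{pde}, Lemma \ref{lem:law}(ii) and \eqref{sup},
\begin{equation}\label{frozen}
\Phi'(t)=\bar p(t)\,\cA g_0(t)+O(h^{3/2})\qquad\text{for almost every }|t|\le1 .
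\end{equation}

Put $K=-(8\pi)^{-1/2}|\cdot|^{-1/2}*\phi'$ and $K_h=h^{-3/2}K(\cdot/h)$. Then $\cA K=-\phi'$, and
\[
|K_h(t)|\le C(h+|t|)^{-3/2},\qquad|K_h'(t)|\le C(h+|t|)^{-5/2}.
\]
Since $\cA$ is symmetric,
\[
\int K_h\,\cA g_0=\int\phi_h\,g'=g'(0)+O(h).
\]
Let $\chi$ be a smooth cutoff that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. The function $(1-\chi)K_h$ is bounded and Lipschitz uniformly in $h$, so its image under $\cA$ is bounded. Thus $\int(1-\chi)K_h\,\cA g_0=O(h^{3/2})$ by \eqref{sup}.

With $\psi=\chi K_h/\bar p$, equation \eqref{frozen} and the bound $\int|K_h|\le Ch^{-1/2}$ now give
\[
g'(0)=\int\psi\,d\Phi+O(h)=-\int\psi'(t)\{\Phi(t)-\Phi(0)\}\,dt+O(h).
\]
As $|\psi'(t)|\le C(h+|t|)^{-5/2}$, the last integral is at most $CAh$ in absolute value.
\end{proof}

\subsubsection{Completion of the proof}

Translate so that $\vartheta_{\Lambda_0}=0$, and write $D_0=D(\Lambda_0)$. We first show that each moment of $D_0$ is bounded uniformly in $m$.

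The relative deviation inequalities of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL}, applied to intervals, give
\[
\P\{\dd(\mathbb Q_m,Q)>x\}\le8(2m+1)^2e^{-mx^2/4}.
\]
Together with $\dd(Q,P_{\Lambda_0})\le m^{-1/2}$, this handles the first term of \eqref{D}.

For the second term, $p_{\Lambda_0}$ is bounded. So every interval $I$ satisfies
\[
|Q(I)-P_{\Lambda_0}(I)|\le Cm^{-1/2}(|I|+h)^{1/2}\qquad\text{and}\qquad Q(I)\le C(|I|+h).
\]
Let $r=2^kh$ with $k\ge0$, so that $mr\ge1$. Condition on the number of observations in $[-r,r]$, which is binomial with mean at most $Cmr$, and apply the Dvoretzky--Kiefer--Wolfowitz inequality. This shows that each $L^{q'}$ norm of $\sup_{|t|\le r}|e_{\Lambda_0}(t)-e_{\Lambda_0}(0)|$ is at most $C\sqrt{r/m}=C2^{k/2}h^{5/2}$. Dividing by $2^{3k/4}h^{5/2}$ and summing over $k$ proves the claim.

Let $\Omega=\{D_0\le m^{1/100}\}$. Always $|\check\vartheta|\le\max_j|\xi_j|$, and $\E\max_j|\xi_j|^{2q}\le mM$. This settles the case of bounded $m$. It also shows that $\Omega^c$ contributes $O(m^{-q/4})$, because $\P(\Omega^c)$ decays faster than any power of $m$.

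Now work on $\Omega$, with $m$ large. The law $P_{\Lambda_0}$ gives mass at least $c$ to each side of $0$, so there are observations on both sides. Hence $\Lambda_0$ is a candidate in the minimization, and $D(\check\Lambda)\le D_0+1$. It follows that
\[
\dd(P_{\check\Lambda},P_{\Lambda_0})\le(2D_0+1)\,m^{-1/2}\log(2m)\le h^{39/20}.
\]
Put $\Delta=|\check\vartheta|/h$ and $\Phi=e_{\Lambda_0}-e_{\check\Lambda}=F_{\check\Lambda}-F_{\Lambda_0}$. The second term of \eqref{D}, used once for $\Lambda_0$ and twice for $\check\Lambda$, gives
\[
|\Phi(t)-\Phi(0)|\le3(D_0+1)(1+\Delta)^{3/4}\,h^{5/2}(1+|t|/h)^{3/4}.
\]
By Proposition \ref{prop:stab}, $1+\Delta\le C(1+D_0)(1+\Delta)^{3/4}$. So $\Delta\le C(1+D_0)^4$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:threshold}}\label{pf:threshold}

The following lemma, proved in the Appendix, turns a strong approximation into a bound on $\dd$.

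\begin{lemma}\label{lem:near}
Let $\Lambda\in\cC$ and $Z=W+\Lambda$. If a random variable $\xi$ satisfies $\P\{Z(\xi)<\max Z-\epsilon\}\le\epsilon^2$ with $0<\epsilon\le1/2$, then its law $Q$ satisfies $\dd(Q,P_\Lambda)\le C\epsilon^{1-\eta'}$ for every $\eta'>0$. The constant depends only on $c_1,c_2,\eta'$.
\end{lemma}

Let $\sigma^2=f(\theta)s^2(\theta)$. Extend $\lambda$ linearly outside $\mathcal N$, with slope $-A_1$, and put
\[
\Lambda(x)=\frac{f(\theta)}{\sigma}\,n^{2/3}\int_\theta^{\theta+n^{-1/3}x}\lambda(t)\,dt .
\]
Then $\Lambda\in\cC$ and $\vartheta_\Lambda=0$. Let $Q_n$ be the law of $n^{1/3}(\hat\theta-\theta)$. By Theorem \ref{thm:rule}, translation and (T4), it suffices to show that
\begin{equation}\label{approx}
\dd(Q_n,P_\Lambda)\le C_{\eta'}\,n^{-1/3+4\eta'}\qquad\text{for all small }\eta'>0.
\end{equation}

Put $\ell=n^{\eta'}$ and $\mathcal J=[\theta-\ell n^{-1/3},\theta+\ell n^{-1/3}]$. Let $\mathcal S$ be the set of maximizers of $\max\{S(t),S(t-)\}$ over $\mathcal J$. By (T1) and (T4), for every interval $I$,
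\begin{equation}\label{sandwich}
\P(\mathcal S\subset I)-C/n\le\P(\hat\theta\in I)\le\P(\mathcal S\cap I\ne\emptyset)+C/n .
\end{equation}
The set $\mathcal S$ depends only on the observations with $X_i\in\mathcal J$. Replace these by a Poisson process with the same intensity. The Hellinger distance between the two point processes is at most $\sqrt3\,\P(X\in\mathcal J)\le C\ell n^{-1/3}$ \cite[Theorem 1.4.2]{Re}. So the square roots of the two outer probabilities in \eqref{sandwich} change by at most that amount.

In the Poisson model, cut $\mathcal J$ into cells of length $1/n$. The increments of $S$ over the cells are independent, with bounded moments of every order. Their means are $n\int_{\rm cell}\lambda f$ and their variances are $\sigma^2+O(\ell n^{-1/3})$.

Sakhanenko's theorem \cite{Sa} states that independent centered variables $y_i$ can be coupled with independent centered Gaussians $y_i'$ of the same variances so that, for given $q'>2$,
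\[
\E\max_k\Big|\sum_{i\le k}(y_i-y_i')\Big|^{q'}\le C_{q'}\sum_i\E|y_i|^{q'} .
\]
With $q'$ large, the coupling error is at most $\ell$, except with probability $O(1/n)$. The same bound holds for the oscillations within cells. Replacing each variance by $\sigma^2$ adds a Gaussian walk of total variance $O(\ell^3)$. Replacing $f$ by $f(\theta)$ in the means adds $O(\ell^3)$. Thus, except with probability $O(1/n)$,
\[
\sup_{|x|\le\ell}\big|S(\theta+n^{-1/3}x)-S(\theta)-\sigma n^{1/3}\{W(x)+\Lambda(x)\}\big|\le C\ell^3 .
\]
The maximizer of $W+\Lambda$ lies in $[-\ell,\ell]$ except with probability $O(1/n)$. So every measurable selection from $n^{1/3}(\mathcal S-\theta)$ satisfies the hypothesis of Lemma \ref{lem:near}, with $\epsilon=C\ell^3n^{-1/3}$.

Apply the lemma to a selection that lies in $I$ whenever possible, and to one that lies outside $I$ whenever possible. This controls both sides of \eqref{sandwich} and proves \eqref{approx}. \qed

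\subsection{Proof of Theorem \ref{thm:upper}}\label{pf:upper}

By \cite[Theorem 4.1]{BDS}, for each $q\ge1$, uniformly over $\mathcal Q$ and $b\in\R$, and for large $n$,
\begin{equation}\label{mom}
\E|\hat\mu_j^{-1}(b)-\mu^{-1}(b)|^q\le C_qn^{-q/3},\qquad\E|\hat\mu_j(t_0)-\mu(t_0)|^q\le C_qn^{-q/3}.
\end{equation}
The estimator $\hat\mu_j^{-1}(b)$ maximizes $\sum_i(Y_i-b)\one\{X_i\le t\}$. So (T1)--(T4) hold with $V=Y-b$, $\lambda=\mu-b$ and $s^2=v^2+(\mu-b)^2$, uniformly over levels $b$ for which $\mu^{-1}(b)$ is bounded away from $0$ and $1$. Theorem \ref{thm:threshold} gives the first assertion, for moments of every order.

For the second, let $E_k$ be the event that $\one\{\check\theta(kw)\ge t_0\}\ne\one\{kw\le\mu(t_0)\}$. Then
\[
\|\check\mu(t_0)-\mu(t_0)\|_2\le w+w\sum_{k\in\mathbb Z}\P(E_k)^{1/2}.
\]
Put $d_k=|kw-\mu(t_0)|$ and $\epsilon_1=A_1\min(t_0,1-t_0)/2$.

If $d_k\le\epsilon_1$, then $\mu^{-1}(kw)$ is bounded away from $0$ and $1$, and it is at distance at least $d_k/A_2$ from $t_0$. The fourth moment bound gives $\P(E_k)\le C(1+d_k/w)^{-4}$.

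If $d_k>\epsilon_1$, recall that $\check\theta(kw)$ lies in the range of the $\hat\mu_j^{-1}(kw)$. So $E_k$ forces $|\hat\mu_j(t_0)-\mu(t_0)|\ge d_k$ for some $j$. By \eqref{mom}, $\P(E_k)\le C_q\,mn^{-q/3}d_k^{-q}$.

With $q$ large, the sum of the $\P(E_k)^{1/2}$ is therefore bounded. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:ballot}}

For $\beta\ge1$ the bound is trivial. Let $k^{-1/2}\le\beta\le1$, and let $\sigma$ be the first $l$ with $S_l-l\beta>x$. The overshoot at $\sigma$ is stochastically at most $|N(0,1)|$. Optional stopping of the martingale $e^{2\beta(S_l-l\beta)}$ gives
\[
1\le e^{2\beta x}\,\E e^{2\beta|N(0,1)|}\,\P(\sigma<\infty).
\]
Hence $\P(\sigma=\infty)\le C\beta(1+x)$.

The events $\{\sigma>k\}$ and $\{S_l\le l\beta\text{ for all }l>k\}$ are both decreasing in the increments. The second has probability at least $\P\{W(t)\le t\text{ for all }t\ge1\}>0$. By Harris's inequality, $\Pi(x,\beta)\le C\,\P(\sigma=\infty)$.

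The case $0\le\beta<k^{-1/2}$ follows by monotonicity. For $\beta<0$, a change of measure that removes the drift gives $\Pi(x,\beta)\le e^{|\beta|x-k\beta^2/2}\,\Pi(x,0)$. \qed

\subsection{Proof of Lemma \ref{lem:law}}

\emph{Exact formulas.} Let $\gamma_\ell(x)=x(2\pi\ell^3)^{-1/2}e^{-x^2/2\ell}$. For $s<t$ and $x,y\ge0$, put
\[
\Gamma(s,x;t,y)=\exp\Big\{\Lambda'(s)x-\Lambda'(t)y-\frac12\int_s^t\Lambda'^2\Big\}\ \E\exp\int_s^t\Lambda''(u)R(u)\,du ,
\]
where $R$ is a three-dimensional Bessel bridge from $x$ at time $s$ to $y$ at time $t$. The last factor is at most $1$. By Girsanov's theorem and integration by parts, $\Gamma$ is the mean likelihood ratio of $Z$ to Brownian motion on $[s,t]$, along paths that equal a constant minus $R$.

Write $U_\pm(r,x)=\P\{M_\pm(r)\le x\}$, and let $\varphi_\ell$ be the $N(0,\ell)$ density. A Brownian bridge conditioned to stay positive is a Bessel bridge. So, for $b>r$,
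\[
U_+(r,x)=\int_0^\infty\{\varphi_{b-r}(y-x)-\varphi_{b-r}(y+x)\}\,\Gamma(r,x;b,y)\,U_+(b,y)\,dy .
\]
By dominated convergence, for every $b>r$,
\begin{equation}\label{kplus}
k_+(r):=\lim_{x\downarrow0}\frac{U_+(r,x)}{x}=2\int_0^\infty\gamma_{b-r}(y)\,\Gamma(r,0;b,y)\,U_+(b,y)\,dy .
\end{equation}
Define $k_-$ from $U_-$ in the same way. It satisfies the time-reversed formula.

For Brownian motion on $[r,b]$, the height $x$ of the maximum, its location $t$ and the final drop $y$ have joint density $2\gamma_{t-r}(x)\gamma_{b-t}(y)$. Given these, the two pieces of the path below the maximum are independent Bessel bridges; see \cite{AGP}. Combining this with \eqref{kplus}, the joint densities of $M_+(r)$ and of $M_-(r)$ with their locations are
\[
f_+(x,t)=\gamma_{t-r}(x)\,\Gamma(r,x;t,0)\,k_+(t),\qquad f_-(x,s)=\gamma_{r-s}(x)\,\Gamma(s,0;r,x)\,k_-(s).
\]
The two pairs are independent. Integrating $f_+(x,t)U_-(r,x)$ over $x$ gives
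\[
p(t)=\tfrac12k_-(t)k_+(t).
\]
A Brownian excursion on $[s,t]$ has at time $r$ the density $\sqrt{8\pi}\,(t-s)^{3/2}\gamma_{r-s}(x)\gamma_{t-r}(x)$. Given this value, it splits into two independent Bessel bridges. Therefore, for $s<r<t$,
\begin{equation}\label{rho}
\int_0^\infty f_-(x,s)f_+(x,t)\,dx=\frac{k_-(s)\,k_+(t)\,\Gamma(s,0;t,0)}{\sqrt{8\pi}\,(t-s)^{3/2}}=:\rho(s,t).
\end{equation}

\emph{Proof of (i).} In \eqref{kplus} take $r=t$ and $b=\max(0,t+1)$, and put $\ell=b-t$. Then $1\le\ell\le1+|t|$ and $|\Lambda'(b)|\sqrt\ell\le C(1+|t|)$. If $R$ is a Brownian meander on $[t,b]$, the formula reads
\[
k_+(t)=\sqrt{\frac2{\pi\ell}}\ e^{-\frac12\int_t^b\Lambda'^2}\ \E\Big[\exp\Big\{-\Lambda'(b)R(b)+\int_t^b\Lambda''R\Big\}\,U_+(b,R(b))\Big].
\]
The expectation is at most $e^{C(1+t^2)}$, because $R(b)/\sqrt\ell$ has the Rayleigh law. It is also at least $e^{-C(1+t^2)}$. To see this, restrict it to the event $\{R(b)\ge\sqrt\ell,\ \max R\le2\sqrt\ell\}$, and note that $U_+(b,1)\ge c$ for $b\ge0$. Hence, using symmetry for $k_-$,
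\begin{equation}\label{kbound}
\log k_+(t)=-H(t\wedge0)+O(1+t^2),\qquad\log k_-(t)=-H(t\vee0)+O(1+t^2).
\end{equation}
By Jensen's inequality,
\begin{equation}\label{Gbound}
\log\Gamma(s,0;t,0)=-\frac12\int_s^t\Lambda'^2+O\big((t-s)^{3/2}\big).
\end{equation}
These bounds and \eqref{rho} give (i).

\emph{Proof of (ii).} Let $k_+^a$ and $U_+^a$ correspond to the drift $\Lambda(t)-at$. Gaussian measures are log-concave \cite{Bo}, so $a\mapsto U_+^a(r,x)$ is log-concave. Thus $a\mapsto\log k_+^a(r)$ is concave. By \eqref{kbound} it is bounded for $|a|\le2$ and $|r|\le2$, so it is uniformly Lipschitz for $|a|\le1$.

For $\delta>0$ we have $\Lambda'-c_2\delta\le\Lambda'(\cdot+\delta)\le\Lambda'$, and hence
\[
k_+(r)\le k_+(r+\delta)\le k_+^{c_2\delta}(r).
\]
So $k_+$ is Lipschitz on $[-2,2]$, and by symmetry so is $k_-$. Now (ii) follows from \eqref{rho} and \eqref{Gbound}.

\emph{Proof of (iv).} The function $t\mapsto\gamma_{t-r}(x)$ is a probability density on $(r,\infty)$. So the density of $M_+(r)$ is at most
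\[
e^{\Lambda'(r)x}\sup_{t>r}e^{-\frac12\int_r^t\Lambda'^2}k_+(t).
\]
Insert \eqref{kbound}, and use
\[
\frac12\int_r^t\Lambda'^2+H(t\wedge0)\ge H(r\wedge0)+c\,(t\vee0-r\vee0)^3 .
\]
The cubic term absorbs $Ct^2$ up to $C(1+r^2)$. The bound for $M_-(r)$ follows by symmetry.

\emph{Proof of (iii).} Fix $r$. For the drift $\Lambda+ug$, let $\Delta_u=M_+(r)-M_-(r)$, and let $\sigma_\pm^u$ be the locations of the two suprema. Then $F_{\Lambda+ug}(r)=\P(\Delta_u\le0)$. Each supremum is convex in $u$, so $\Delta_u$ is absolutely continuous, with derivative $g(\sigma_+^u)-g(\sigma_-^u)$ for almost every $u$. For smooth $\chi$ with compactly supported derivative,
\[
\E\chi(\Delta_1)-\E\chi(\Delta_0)=\int_0^1\!\!\int\chi'(z)\,\beta_u(z)\,dz\,du,
\]
where
\[
\beta_u(z)=\iiint\{g(t)-g(s)\}\,f_-^u(x,s)\,f_+^u(x+z,t)\,dx\,ds\,dt .
\]
By \eqref{kbound}, for every $\kappa>0$,
\[
(1+|g(t)|)\,f_+^u(x,t)\le C_{\kappa,r}\,e^{C_rx}\,\gamma_{t-r}(x)\,e^{-\kappa^2(t-r)/2}.
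\]
Also $\int_0^\infty\gamma_\ell(x)e^{-\kappa^2\ell/2}d\ell=e^{-\kappa x}$. The same bounds hold for $f_-^u$. Taking $\kappa$ large, $\beta_u$ is a difference of convolutions of bounded integrable functions. So it is continuous, and bounded uniformly in $u$. Let $\chi$ tend to $\one_{(-\infty,0]}$. The limit is $-\int_0^1\beta_u(0)\,du$, which gives (iii) by \eqref{rho}. \qed

\subsection{Proof of Lemma \ref{lem:near}}

Translate so that $\vartheta_\Lambda=0$, and let $T=C_0\{\log(1/\epsilon)\}^{1/3}$. For large $C_0$,
\[
\P\Big\{\sup_{|t|\ge T}Z(t)\ge Z(0)-1\Big\}\le Ce^{-cT^3}\le\epsilon^2 .
\]
So both $Q$ and $P_\Lambda$ give mass at most $2\epsilon^2$ to the complement of $[-T,T]$.

Let $I\subset[-T,T]$ be an interval with endpoints $s\le t$ and length at most $1$. Then $|Q(I)-P_\Lambda(I)|\le\epsilon^2+\P(E_I)$, where $E_I$ is the event that the suprema of $Z$ over $I$ and over its complement differ by at most $\epsilon$.

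Put $z_-=\sup_IZ-Z(s)$ and $z_+=\sup_IZ-Z(t)$. The pair $(z_-,z_+)$ and the variables $M_-(s)$ and $M_+(t)$ are independent. On $E_I$ we have $M_-(s)\le z_-+\epsilon$ and $M_+(t)\le z_++\epsilon$, and at least one of the two is within $2\epsilon$ of its bound. By Lemma \ref{lem:law}(iv),
\[
\P(E_I)\le e^{CT^2}e^{-H(s\vee0)-H(t\wedge0)}\,\epsilon\ \E\big[(z_-+z_++\epsilon)\,e^{CT(z_-+z_+)}\big].
\]
Each $z_\pm$ is at most $CT|I|$ plus the oscillation of $W$ on $I$. So the expectation is at most $e^{CT^2}(\sqrt{|I|}+\epsilon)$. By Lemma \ref{lem:law}(i), the factor $e^{-H(s\vee0)-H(t\wedge0)}$ is at most $e^{CT^2}\min(1,\inf_Ip)$. Hence
\[
|Q(I)-P_\Lambda(I)|\le\kappa\sqrt{P_\Lambda(I)}+\kappa^2,\qquad\kappa=e^{CT^2}\epsilon .
\]
Any interval is a union of $O(T)$ such intervals and a set outside $[-T,T]$. So the same bound holds for all intervals, with a larger $C$. It implies $|\sqrt{Q(I)}-\sqrt{P_\Lambda(I)}|\le2\kappa$. Since $e^{CT^2}=\epsilon^{-o(1)}$, the lemma follows. \qed

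\end{document}
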